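\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\s}{{\sf S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ze}{\zeta}

\begin{document}

\title[Spin representations with at most $m$ parts]{Composition factors of spin representations of symmetric groups with a bounded number of parts in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m$ we determine which simple modules of symmetric groups in characteristic 2 are composition factors of spin representations labeled by partitions with at most $m$ parts. This was known only for $m\leq 2$. The proof expresses spin decomposition numbers through tilting characters of general linear groups. The same method gives the remaining decomposition numbers of 2-part spin representations, apart from the multiplicity of the basic spin module.
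\end{abstract}

\maketitle

\section{Introduction}

James' theorem on the shape of decomposition matrices of symmetric groups $\s_n$ \cite[Corollary 12.2]{JamesBook} shows that a simple module $D^\mu$ occurs in some Specht module $S^\la$ with at most $m$ rows if and only if $\mu$ has at most $m$ rows. In this paper we find the corresponding theorem for spin representations in characteristic 2.

Write $\Par_2(n)$ for the set of partitions of $n$ into distinct parts and $h(\la)$ for the number of parts of $\la$. The set $\Par_2(n)$ labels the simple $\s_n$-modules $D^\mu$ in characteristic 2. By work of Schur it also labels the irreducible complex spin representations of a double cover of $\s_n$, see \cite{s}. Let $a(\la)\in\{0,1\}$ be congruent to $n-h(\la)$ modulo 2. Then $\la$ gives one representation $S(\la,0)$ if $a(\la)=0$, and two representations $S(\la,\pm)$ if $a(\la)=1$. Their reductions modulo 2 have composition factors of the form $D^\mu$, and the spin decomposition numbers $[S(\la,\eps):D^\mu]$ do not depend on the choice of $\eps$.

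The double $\dbl(\la)$ is obtained by replacing each part $r$ of $\la$ by the pair $\lceil (r+1)/2\rceil,\lfloor (r-1)/2\rfloor$. Benson \cite{ben} and Bessenrodt and Olsson \cite{bo} found the least dominant composition factor of each $S(\la,\eps)$. It is $D^{\dbl(\la)}$ whenever $\dbl(\la)$ has distinct parts. Their results show that $h(\mu)\leq 2h(\la)$ if $D^\mu$ occurs in $S(\la,\eps)$. Morotti improved this to $h(\mu)\leq 2h(\la)-2$ when $\mu$ is not a double (see \cite[\S2]{m2}), and proved row and column removal theorems for spin decomposition numbers \cite{m1}.

The set of composition factors of spin representations with at most $m$ parts is known in two cases. For $m=1$ it consists of the basic spin module $D^{\dbl(n)}$ \cite{ben,Wales}. For $m=2$ it consists of the $D^\mu$ such that $\mu$ has at most two parts or is the double of such a partition \cite[Theorems 1.1, 1.4]{m2}.

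To describe it in general, let $k(\mu)$ be $h(\mu)$ rounded up to an even number. Regard $\mu\in\Par_2(n)$ as a sequence of length $k(\mu)$, appending a $0$ if necessary. Cut this sequence between any two consecutive entries which differ by at least 3, and call the pieces the \emph{runs} of $\mu$. Let $o(\mu)$ be the number of runs of odd length; this number is even.

\begin{thm}\label{t1}
Let $n,m\geq 1$ and $\mu\in\Par_2(n)$. There exists $\la\in\Par_2(n)$ with $h(\la)\leq m$ and $[S(\la,\eps):D^\mu]>0$ if and only if
\[m\geq \frac{k(\mu)+o(\mu)}{2}.\]
\end{thm}

The doubles are the partitions with $o(\mu)=0$, so the results on the number of parts quoted above are special cases. At the other extreme, if every run has length 1 then $k(\mu)$ parts are needed, which is twice the bound coming from \cite{ben,bo}. For example $(9,5,3)$ has runs $(9\,|\,5,3\,|\,0)$, so $D^{(9,5,3)}$ first occurs in a spin representation with three parts. This agrees with the decomposition of $S((11,5,1),0)$ given in \cite[\S1]{m2}. On the other hand $(9,6,3)$ has runs $(9\,|\,6\,|\,3\,|\,0)$ and needs four parts.

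The theorem also describes the composition factors of tensor products with the basic spin module.

\begin{cor}\label{c1}
Let $n,m\geq 1$, $s\geq 0$, $\mu\in\Par_2(n)$ and $B=D^{\dbl(n)}$.
\begin{enumerate}
\item $D^\mu$ is a composition factor of $D^\nu\otimes B$ for some $\nu\in\Par_2(n)$ with $h(\nu)\leq m$ if and only if $k(\mu)+o(\mu)\leq 2m$.
\item $D^\mu$ is a composition factor of $B^{\otimes 2s}$ if and only if $h(\mu)\leq 2^s$, and of $B^{\otimes(2s+1)}$ if and only if $k(\mu)+o(\mu)\leq 2^{s+1}$.
\end{enumerate}
\end{cor}

Our starting point is the following formula. Here $\ze=e^{\pi\sqrt{-1}/4}$, $P_\la$ is Schur's $P$-function, and $t_\mu=\sum_\nu[S^\nu:D^\mu]s_\nu$. In $2m\geq h(\mu)$ variables, $t_\mu$ is the character of an indecomposable tilting module for $\GL_{2m}$.

\begin{thm}\label{t2}
For $n,m\geq 1$ and $\mu\in\Par_2(n)$,
\begin{align*}
&t_\mu(\ze x_1,\ze^{-1}x_1,\ldots,\ze x_m,\ze^{-1}x_m)\\
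&\qquad=\sum_{\la\in\Par_2(n)}2^{(h(\la)+a(\la))/2}\,[S(\la,\eps):D^\mu]\,P_\la(x_1,\ldots,x_m).
\end{align*}
\end{thm}

This formula can also be used to compute individual entries. Put $g_{\ell,r}=1$ if $r$ is a non-negative integer whose binary digits are among the non-leading binary digits of $\ell$, and $g_{\ell,r}=0$ otherwise. In \cite{m2} the decomposition numbers of 2-part spin representations are found except in two families of columns. One is the column of $D^{\dbl(n)}$. For the other, \cite[Theorem 1.6]{m2} gives an upper bound and shows that it is attained in some cases. We show that it is always attained.

\begin{thm}\label{t3}
Let $n\equiv 0\pmod 4$, let $b$ be even with $2\leq b\leq (n-6)/2$, and let $0\leq a<n/2$. Then
\[[S((n-a,a),\eps):D^{\dbl(n-b,b)}]=2g_{n-2b-3,a-b}+2g_{n-2b-3,a-b-3}.\]
\end{thm}

We do not determine the multiplicity of $D^{\dbl(n)}$ in 2-part spin representations. Nor does Theorem \ref{t1} say which of the partitions $\la$ with the least possible number of parts give a non-zero entry.

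Section \ref{s2} fixes notation and recalls facts on tilting modules. In Section \ref{s3} we deduce Theorem \ref{t2} from Stembridge's rule for tensor products with basic spin representations, a rule which is also central in \cite{m1}. The main difficulty in Theorem \ref{t1} is to show that decomposition numbers vanish. We do this by adding rows to $\mu$, which is row removal read backwards, and then using tensor products of tilting modules (Section \ref{s4}) to move to a Rouquier block, where the character can be computed (Section \ref{s5}). Theorems \ref{t1} and \ref{t3} are proved in Sections \ref{s6} and \ref{s7}.

Rouquier blocks were applied to spin representations in characteristic 2 by Fayers \cite{f}. Evaluation at $(\ze,\ze^{-1})$ computes Frobenius--Perron dimensions in the tensor category $\mathrm{Ver}_4$, whose connection with basic spin modules was established by Coulembier \cite{c1}. He also studies tensor ideals of tilting modules in characteristic 2 in \cite{c2}. We do not use the results of these three papers.

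\section{Basic notations}\label{s2}

Let $\Lambda$ be the algebra of symmetric functions over $\C$, with its usual bilinear form and elements $s_\la$, $e_r$, $p_r$ and $P_\la$ as in \cite{mac}. For $g\in\s_n$ let $p_g$ be the power sum indexed by the cycle type of $g$. Put $\Gamma=\C[p_1,p_3,p_5,\ldots]$. The value of an element of $\Gamma$ does not change when two variables $c,-c$ are deleted. The polynomial $P_\la(x_1,\ldots,x_m)$ has non-negative coefficients, and it is non-zero exactly when $h(\la)\leq m$.

For $x=(x_1,\ldots,x_m)$ put
\[\hat x=(\ze x_1,\ze^{-1}x_1,\ldots,\ze x_m,\ze^{-1}x_m),\]
and let $v_m=(\ze,\ze^{-1},\ldots,\ze,\ze^{-1})\in\C^{2m}$.

Let $X_N$ be the set of weakly decreasing sequences of $N$ integers. A partition with at most $N$ parts is viewed in $X_N$ by appending zeros. We call an element of $X_N$ \emph{strict} if it is strictly decreasing, and define its runs as in the introduction. We put $\rho_N=(N-1,\ldots,1,0)$. We write $\si\sqcup\tau$ for the entries of $\si$ and $\tau$ arranged in decreasing order, and $\la'$ for the conjugate of a partition $\la$.

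General linear groups are taken over $\overline\F_2$. For $\la\in X_N$ let $\Delta(\la)$, $L(\la)$ and $T(\la)$ be the Weyl, simple and indecomposable tilting $\GL_N$-modules of highest weight $\la$, and let $t_\la$ be the character of $T(\la)$. The $t_\la$ form a basis of the symmetric Laurent polynomials in $N$ variables. The Frobenius twist of a module $M$ is denoted by $M^F$. We use the following facts, for which see \cite{d} and \cite[Chapter II.E]{jan}.

\begin{enumerate}
\item[(T1)] Exterior powers of the natural module are tilting, and so are duals and tensor products of tilting modules. Hence $T(\la+\mu)$ is a direct summand of $T(\la)\otimes T(\mu)$. Further $T(\la+(1^N))\cong T(\la)\otimes\det$.

\item[(T2)] The restriction of a tilting module to a block diagonal subgroup $\GL_{N_1}\times\dots\times\GL_{N_s}$ is a direct sum of outer tensor products of tilting modules. If $\la$ is the concatenation of $\la^1\in X_{N_1},\ldots,\la^s\in X_{N_s}$, then $T(\la^1)\boxtimes\dots\boxtimes T(\la^s)$ is a summand of the restriction of $T(\la)$.

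\item[(T3)] $T(\rho_N)$ has character $s_{\rho_N}$. Let $\be,\kappa\in X_N$ with $\kappa_i-\kappa_{i+1}\leq 1$ for all $i$. If $\kappa=0$ or $N\leq 4$ then
\[T(\rho_N+\kappa+2\be)\cong T(\rho_N+\kappa)\otimes T(\be)^F.\]
This holds by \cite[Proposition 2.1]{d} whenever $T(\rho_N+\kappa)$ is indecomposable for the first Frobenius kernel. For $N\leq 4$ that condition is always satisfied \cite{bnps}. We need $\kappa\neq0$ only for $N=2$ and, in Section \ref{s7}, for $N=4$.

\item[(T4)] For a partition $\mu$, the symmetric function
\[t_\mu=\sum_\nu[\Delta(\nu'):L(\mu')]\,s_\nu\]
specialises in $N$ variables to the character of $T(\mu)$ if $h(\mu)\leq N$, and to $0$ otherwise. Here the multiplicities are taken for any $\GL_M$ with $M\geq|\mu|$. If $\mu\in\Par_2(n)$ then $[\Delta(\nu'):L(\mu')]=[S^\nu:D^\mu]$.
\end{enumerate}

For $\mu\in\Par_2(n)$, the last statement says that $t_\mu$ is the Frobenius characteristic of the projective cover of $D^\mu$. Therefore $t_\mu\in\Gamma$, and $t_\mu$ involves only those $s_\nu$ for which $\nu$ has the same 2-core as $\mu$. If $\varphi_\mu$ is the Brauer character of $D^\mu$, then Frobenius' formula gives
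\begin{equation}\label{frob}
p_g=\sum_{\mu\in\Par_2(n)}\varphi_\mu(g)\,t_\mu\qquad\text{for $g\in\s_n$ of odd order.}
\end{equation}

\section{Decomposition numbers and tilting characters}\label{s3}

We begin with the case of two variables.

\begin{lemma}\label{gl2}
For $(a,b)\in X_2$ we have $t_{(a,b)}(\ze,\ze^{-1})=c_{a-b}$, where $c_0=1$, $c_1=\sqrt2$, $c_2=2$ and $c_r=0$ for $r\geq3$.
\end{lemma}

\begin{proof}
By (T1) we may take $b=0$. For $a\leq 2$ we have $t_{(a,0)}=(z_1+z_2)^a$. For $a\geq1$ write $a=a_0+2a_1$ with $a_0\in\{1,2\}$. By (T3),
\[t_{(a,0)}(z_1,z_2)=(z_1+z_2)^{a_0}\,t_{(a_1,0)}(z_1^2,z_2^2).\]
So $t_{(a,0)}$ is divisible by $z_1+z_2$ if $a\geq1$, and hence by $z_1^2+z_2^2$ if $a\geq3$. Now use $\ze^2+\ze^{-2}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $g\in\s_n$ have odd order. The only $\mu\in\Par_2(n)$ with $h(\mu)\leq2$ and $\mu_1-\mu_2\leq2$ is $\dbl(n)$. So \eqref{frob} and Lemma \ref{gl2} give
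\begin{equation}\label{basic}
p_g(\ze,\ze^{-1})=2^{(1+a((n)))/2}\,\varphi_{\dbl(n)}(g).
\end{equation}
Write $P_\la=\sum_\nu\gamma_{\la\nu}s_\nu$. Stembridge's rule \cite[Theorem 9.3]{s} decomposes the tensor product of $S^\nu$ with $S((n),\eps)$, and $S((n),\eps)$ reduces to $D^{\dbl(n)}$ (see \cite[\S4, \S6]{m1}). In the Grothendieck group in characteristic 2 the rule reads
\[[S^\nu\otimes D^{\dbl(n)}]=\sum_{\la\in\Par_2(n)}2^{(h(\la)+a(\la)-1-a((n)))/2}\,\gamma_{\la\nu}\,[S(\la,\eps)].\]
Take Brauer characters at $g$, multiply by $s_\nu(x)$ and sum over $\nu$. Using \eqref{basic} we get
\[p_g(x)\,p_g(\ze,\ze^{-1})=\sum_{\la,\mu}2^{(h(\la)+a(\la))/2}\,[S(\la,\eps):D^\mu]\,P_\la(x)\,\varphi_\mu(g).\]
The left-hand side is $p_g(\hat x)$, which equals $\sum_\mu t_\mu(\hat x)\varphi_\mu(g)$ by \eqref{frob}. The theorem follows since the $\varphi_\mu$ are linearly independent.
\end{proof}

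The next lemma is immediate from Theorem \ref{t2} and the properties of $P_\la$.

\begin{lemma}\label{crit}
For $\mu\in\Par_2(n)$ and $m\geq1$ the following are equivalent:
\begin{enumerate}
\item $D^\mu$ occurs in some $S(\la,\eps)$ with $h(\la)\leq m$;
\item $t_\mu(\hat x)$ is a non-zero polynomial in $x_1,\ldots,x_m$;
\item $t_\mu(v_m)>0$.
\end{enumerate}
\end{lemma}

Call a sequence \emph{positive} if, up to order, it consists of entries $1$ and pairs $\ze,\ze^{-1}$. Part (2) of the following lemma will play the role of row removal.

\begin{lemma}\label{pos}
\begin{enumerate}
\item The character of a tilting module takes a non-negative real value at every positive sequence.
\item Let $\la\in X_N$ be the concatenation of $\la^1,\ldots,\la^s$, and let $z^i$ be a positive sequence of the same length as $\la^i$. Then
\[t_\la(z^1,\ldots,z^s)\geq t_{\la^1}(z^1)\cdots t_{\la^s}(z^s).\]
\end{enumerate}
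\end{lemma}

\begin{proof}
For (1), restrict to a product of groups $\GL_1$ and $\GL_2$ and use (T2) and Lemma \ref{gl2}. Part (2) follows from (T2) and (1).
\end{proof}

\section{Tensor products of tilting modules}\label{s4}

For $\la,\mu\in X_N$ write $\la\preceq\mu$ if $T(\la)$ is a direct summand of $T(\mu)\otimes T$ for some tilting module $T$. This relation is transitive, and by (T1) it holds whenever $\la-\mu\in X_N$. By Lemma \ref{pos}(1), for $\la,\mu\in X_{2m}$,
\begin{equation}\label{mono}
\text{if $\la\preceq\mu$ and $t_\la(v_m)>0$, then $t_\mu(v_m)>0$.}
\end{equation}

Let $k,j\geq0$ and $N=k+2j$. For a symmetric Laurent polynomial $f$ in $N$ variables put
\[\psi(f)=f\big(x_1,\ldots,x_k,\sqrt{-y_1},-\sqrt{-y_1},\ldots,\sqrt{-y_j},-\sqrt{-y_j}\big).\]
This is a Laurent polynomial which is symmetric in the $x_i$ and in the $y_i$. The map $\psi$ is a ring homomorphism, it commutes with inverting all variables, and
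\begin{equation}\label{psie}
\psi(e_r)=\sum_i e_{r-2i}(x)\,e_i(y).
\end{equation}
The next lemma is a dual form of Steinberg's tensor product theorem. Related reductions of tilting modules appear in \cite{beeo,coo}.

\begin{lemma}\label{psi}
For $\la\in X_N$ write $\psi(t_\la)=\sum c^\la_{\si,\tau}\,t_\si(x)t_\tau(y)$, summed over $\si\in X_k$ and $\tau\in X_j$. Then all $c^\la_{\si,\tau}$ are non-negative. If $\si$ is strict, then $c^\la_{\si,\tau}=1$ for $\la=\si\sqcup\tau\sqcup\tau$ and $c^\la_{\si,\tau}=0$ otherwise.
\end{lemma}

\begin{proof}
As $\psi(e_N)=e_k(x)e_j(y)$, adding the same integer to all entries of $\la$, $\si$ and $\tau$ does not change $c^\la_{\si,\tau}$. So we may assume that all entries are positive.

Let $\ell_\nu\in\Lambda$ be the character of $L(\nu)$. By (T4) the dual Cauchy identity can be written as
\[\prod_{a,b}(1+z_aw_b)=\sum_\nu s_\nu(z)s_{\nu'}(w)=\sum_\la t_\la(z)\,\ell_{\la'}(w).\]
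Apply $\psi$ in the variables $z$. The left-hand side becomes
\[\prod_{a,b}(1+x_aw_b)\prod_{a,b}(1+y_aw_b^2)=\sum_{\si,\tau}t_\si(x)t_\tau(y)\,\ell_{\si'}(w)\,\ell_{\tau'}(w_1^2,w_2^2,\ldots).\]
Hence
\[c^\la_{\si,\tau}=[L(\si')\otimes L(\tau')^F:L(\la')]\geq0.\]
If $\si$ is strict then $\si'$ is 2-restricted. By Steinberg's tensor product theorem the module $L(\si')\otimes L(\tau')^F$ is then simple, of highest weight $\si'+2\tau'=(\si\sqcup\tau\sqcup\tau)'$.
\end{proof}

This allows us to lift the relation $\preceq$ from $\GL_k$ to $\GL_N$.

\begin{lemma}\label{lift}
Let $\si,\nu\in X_k$ be strict with $\si\preceq\nu$, and let $\tau\in X_j$. Then $\si\sqcup\tau\sqcup\tau\preceq\nu\sqcup(0^{2j})$ in $X_{k+2j}$.
\end{lemma}

\begin{proof}
Say that a non-negative combination of the products $t_\alpha(x)t_\gamma(y)$ \emph{contains} those products which have positive coefficient. By (T1) the set of these combinations is closed under multiplication.

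Choose $\kappa\in X_k$ such that $T(\si)$ is a summand of $T(\nu)\otimes T(\kappa)$. By \eqref{psie}, $\psi(e_r)$ contains $e_r(x)$ for $r\leq k$ and $\psi(e_{2r})$ contains $e_r(y)$ for $r\leq j$. The same holds with all variables inverted. By (T1), each of $T(\kappa)$ and $T(\tau)$ is a summand of a tensor product of exterior powers of the natural module and of its dual. So there is a tilting $\GL_N$-module $U$, with character $u$, such that $\psi(u)$ contains $t_\kappa(x)t_\tau(y)$.

By Lemma \ref{psi}, $\psi(t_{\nu\sqcup(0^{2j})})$ contains $t_\nu(x)$. Thus $\psi(t_{\nu\sqcup(0^{2j})}\,u)$ contains $t_\si(x)t_\tau(y)$. So $T(\nu\sqcup(0^{2j}))\otimes U$ has a summand $T(\la)$ with $c^\la_{\si,\tau}>0$. As $\si$ is strict, Lemma \ref{psi} gives $\la=\si\sqcup\tau\sqcup\tau$.
\end{proof}

We can now reduce any strict weight to a sum of staircases. This is where runs of odd length enter.

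\begin{thm}\label{stair}
Let $\mu\in X_k$ be strict and let $o$ be its number of runs of odd length. Then $\mu\preceq\rho_k+2\rho_o$, where $\rho_o$ is extended by zeros to length $k$.
\end{thm}

\begin{proof}
Define $\be\in X_k$ by $\be_k=0$ and
\[\be_i-\be_{i+1}=\lfloor(\mu_i-\mu_{i+1}-1)/2\rfloor.\]
Then $\mu-\rho_k-2\be\in X_k$, so that $\mu\preceq\rho_k+2\be$.

We have $\be_i=\be_{i+1}$ exactly when $\mu_i$ and $\mu_{i+1}$ are in the same run. So $o$ values occur an odd number of times in $\be$, and $\be=\si\sqcup\tau\sqcup\tau$ with $\si\in X_o$ strict. Since $\si-\rho_o\in X_o$ we have $\si\preceq\rho_o$ in $X_o$. Lemma \ref{lift} then gives $\be\preceq\rho_o$ in $X_k$. Let $T$ be a tilting $\GL_k$-module such that $T(\be)$ is a summand of $T(\rho_o)\otimes T$.

Put $\St=T(\rho_k)$. By (T3), $T(\rho_k+2\be)$ is a summand of $\St\otimes T(\rho_o)^F\otimes T^F$. Like any finite-dimensional module, $\St$ is a summand of $\St\otimes\St^*\otimes\St$. Hence $T(\rho_k+2\be)$ is a summand of
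\[\big(\St\otimes T(\rho_o)^F\big)\otimes\St^*\otimes\big(\St\otimes T^F\big).\]
By (T3) the first factor is $T(\rho_k+2\rho_o)$ and the last one is tilting. So $\rho_k+2\be\preceq\rho_k+2\rho_o$.
\end{proof}

\section{Rouquier blocks}\label{s5}

The result of this section is a form of the formula for decomposition numbers in Rouquier blocks due to James and Mathas \cite{jm} and Turner \cite{t}. We prove it directly in the form we need.

Let $V(z)=\prod_{a<b}(z_a-z_b)$. For variables $z_1,\ldots,z_N$ and $A\subseteq\{1,\ldots,N\}$, let $z^2_A$ be the sequence of the $z_i^2$ with $i\in A$, and let $\bar A$ be the complement of $A$. Define an algebra homomorphism
\[\pi_A:\Lambda\to\C[z_1,\ldots,z_N],\qquad p_r\mapsto p_r(z^2_{\bar A})-p_r(z^2_A).\]

\begin{lemma}\label{rock}
Let $K\geq1$, $j\geq0$ and $N=K+2j$. There are polynomials $w_A$, indexed by the subsets $A\subseteq\{1,\ldots,N\}$ of size $j$, such that for every partition $\be$ with $|\be|\leq K$,
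\[V(z)\,t_{\rho_K+2\be}(z_1,\ldots,z_N)=\sum_{|A|=j}w_A\,\pi_A(t_\be).\]
\end{lemma}

\begin{proof}
Let $\la$ be a partition with 2-core $\rho_K$. Its 2-quotient $(\la^0,\la^1)$ is defined as follows. Whenever $h(\la)\leq N$, the numbers $\la_i+N-i$ for $1\leq i\leq N$ consist of the $K+j$ even numbers $2(\la^0_i+K+j-i)$ and the $j$ odd numbers $2(\la^1_i+j-i)+1$. The pair $(\la^0,\la^1)$ does not depend on $j$, and every pair of partitions arises exactly once. Further $h(\la)\leq N$ if and only if $h(\la^0)\leq K+j$ and $h(\la^1)\leq j$.

Let $\eps_\la$ be the 2-sign of $\la$, that is, $-1$ to the number of vertical dominoes removed in passing from $\la$ to its core. Removing a domino lowers one of the numbers $\la_i+N-i$ by 2, and moves it past another one exactly when the domino is vertical. So Laplace expansion of $\det(z_a^{\la_b+N-b})$ along the columns with odd exponents gives
\begin{equation}\label{lap}
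V(z)\,s_\la(z)=\eps_\la\sum_{|A|=j}w_A\,s_{\la^0}(z^2_{\bar A})\,s_{\la^1}(z^2_A).
\end{equation}
Here $w_A=\pm V(z^2_{\bar A})V(z^2_A)\prod_{i\in A}z_i$, with a sign independent of $\la$. If $h(\la)>N$ then both sides of \eqref{lap} are zero.

Let $\mathcal B$ be the span of the $s_\la$ with 2-core $\rho_K$. The linear map
\[\theta:\mathcal B\to\Lambda\otimes\Lambda,\qquad s_\la\mapsto\eps_\la\,s_{\la^0}\otimes s_{\la^1},\]
is a bijective isometry. By the Murnaghan--Nakayama rule, $p_{2r}\mathcal B\subseteq\mathcal B$. In the term of \eqref{lap} indexed by $A$, the variables with odd exponent are exactly the $z_i$ with $i\in A$, so the terms can be compared separately. Since $p_{2r}(z)=p_r(z^2_{\bar A})+p_r(z^2_A)$ and $j$ can be taken arbitrarily large, we obtain
\[\theta(p_{2r}f)=(p_r\otimes1+1\otimes p_r)\,\theta(f)\qquad\text{for }f\in\mathcal B.\]

Now let $\mu=\rho_K+2\be$. This partition has distinct parts and 2-core $\rho_K$, so $t_\mu\in\mathcal B\cap\Gamma$. In particular $t_\mu$ is orthogonal to $p_{2r}\mathcal B$ for all $r$. The adjoint of multiplication by $p_r$ is $r\,\partial/\partial p_r$, so $\theta(t_\mu)$ is killed by all the operators
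\[\frac{\partial}{\partial p_r}\otimes1+1\otimes\frac{\partial}{\partial p_r}.\]
It is therefore a polynomial in the differences $p_r\otimes1-1\otimes p_r$. By \eqref{lap} there is then $f\in\Lambda$, homogeneous of degree $|\be|$, such that for every $j$
\[V(z)\,t_\mu(z)=\sum_{|A|=j}w_A\,\pi_A(f).\]

To identify $f$, take $j=0$. By \eqref{lap} we have $w_\varnothing=V(z)s_{\rho_K}(z)$, so
\[t_\mu(z_1,\ldots,z_K)=s_{\rho_K}(z_1,\ldots,z_K)\,f(z_1^2,\ldots,z_K^2).\]
By (T3), $f$ and $t_\be$ agree in $K$ variables. Their degree is at most $K$, so $f=t_\be$.
\end{proof}

\begin{thm}\label{vanish}
Let $K\geq2$ be even, $j\geq0$ and $M=K/2+j$. Let $\be$ be a partition into distinct parts with $|\be|\leq K$ and $h(\be)>2j$. Then $t_{\rho_K+2\be}(v_M)=0$.
\end{thm}

\begin{proof}
Apply Lemma \ref{rock} with $z=\hat x$, where $x=(x_1,\ldots,x_M)$ are indeterminates. For odd $r$ we have $\ze^{2r}+\ze^{-2r}=0$, so $p_r(z^2_{\bar A})+p_r(z^2_A)=0$. Hence
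\[\pi_A(p_r)=-2p_r(z_A^2)=p_r(-z^2_A,-z^2_A)\qquad\text{for odd }r.\]
As $\be$ has distinct parts, $t_\be\in\Gamma$. So $\pi_A(t_\be)=t_\be(-z^2_A,-z^2_A)$. This is a value of $t_\be$ in $2j$ variables, and it is zero by (T4). Since $V(\hat x)\neq0$, the polynomial $t_{\rho_K+2\be}(\hat x)$ is zero. Now set all $x_i=1$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s6}

Write $k=k(\mu)$ and $o=o(\mu)$, and view $\mu$ as a strict element of $X_k$.

We first show that $D^\mu$ occurs in a spin representation with at most $m=(k+o)/2$ parts. Let $x\in\C^m$ consist of $o/2$ entries $\ze$, $o/2$ entries $\ze^{-1}$ and $(k-o)/2$ entries $1$. Then $\hat x$ consists of $o$ entries $1$, of $(k-o)/2$ pairs $\ze,\ze^{-1}$, and of $o/2$ pairs $\ze^2,-\ze^2$. Since $t_\mu\in\Gamma$, the pairs of the last kind can be deleted. What remains is a positive sequence of length $k$.

Cut each run of $\mu$ into consecutive pairs, with one single entry left over if its length is odd. This gives $o$ single entries and $(k-o)/2$ pairs, and the entries of each pair differ by 1 or 2. Match the single entries with the entries $1$, and the pairs with the pairs $\ze,\ze^{-1}$. By Lemmas \ref{pos}(2) and \ref{gl2},
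\[t_\mu(\hat x)\geq\sqrt2^{\,(k-o)/2}>0.\]
The claim follows from Lemma \ref{crit}.

Conversely, assume that $D^\mu$ occurs in a spin representation with at most $m$ parts. Then $t_\mu(v_m)>0$ by Lemma \ref{crit}, so $h(\mu)\leq2m$ by (T4). Thus $j=m-k/2$ is non-negative, and we have to prove that $o\leq2j$.

Choose $s\geq0$ such that $K=k+2s$ is at least $|\rho_o|$. Put $s$ new runs of length 2 in front of $\mu$ to obtain
\[\nu=(\mu_1+4s,\,\mu_1+4s-1,\ldots,\mu_1+4,\,\mu_1+3,\,\mu_1,\ldots,\mu_k)\in X_K.\]
Then $\nu$ is strict and has $o$ runs of odd length. Let $M=m+s$, so that $2M=K+2j$. By Lemmas \ref{pos}(2) and \ref{gl2},
\[t_\nu(v_M)\geq\sqrt2^{\,s}\,t_\mu(v_m)>0.\]
By Theorem \ref{stair} we have $\nu\preceq\rho_K+2\rho_o$ in $X_K$. Both weights are strict, so Lemma \ref{lift} gives
\[\nu\sqcup(0^{2j})\preceq(\rho_K+2\rho_o)\sqcup(0^{2j})\]
in $X_{2M}$. Hence $t_{\rho_K+2\rho_o}(v_M)>0$ by \eqref{mono}. Theorem \ref{vanish} now shows that $h(\rho_o)\leq2j$, so $o-1\leq 2j$. As $o$ is even, $o\leq2j$. This proves Theorem \ref{t1}.

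\begin{proof}[Proof of Corollary \ref{c1}]
All class functions below are taken on elements $g$ of odd order. By \eqref{frob} and (T4), the function $g\mapsto p_g(1^m)$ is a combination, with positive coefficients, of the $\varphi_\nu$ with $h(\nu)\leq m$. By \eqref{basic}, its product with the Brauer character of $B$ is a positive multiple of $g\mapsto p_g(v_m)$. By \eqref{frob}, the coefficient of $\varphi_\mu$ in the latter function is $t_\mu(v_m)$. So (1) follows from Lemma \ref{crit} and Theorem \ref{t1}.

For odd $r$ we have $(\ze^r+\ze^{-r})^2=2$. So the Brauer characters of $B^{\otimes2s}$ and $B^{\otimes(2s+1)}$ are positive multiples of $g\mapsto p_g(1^{2^s})$ and $g\mapsto p_g(v_{2^s})$ respectively. This gives (2) in the same way.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s7}

For $\mu\in\Par_2(n)$ with $n$ even put
\[G_\mu(x,y)=\frac{x-y}{2(x+y)}\,t_\mu(\ze x,\ze^{-1}x,\ze y,\ze^{-1}y).\]
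For $0\leq a<n/2$ we have
\[P_{(n-a,a)}(x,y)=\frac{x+y}{x-y}\,(x^{n-a}y^a-x^ay^{n-a}),\]
and the corresponding power of 2 in Theorem \ref{t2} equals 2. Therefore
\begin{equation}\label{G}
G_\mu(x,y)=\sum_{0\leq a<n/2}[S((n-a,a),\eps):D^\mu]\,(x^{n-a}y^a-x^ay^{n-a}).
\end{equation}

Consider first $\mu=(6,4,2)=\dbl(10,2)$. By \cite[Theorem 1.6]{m2}, the multiplicities in \eqref{G} for $a=0,1,2,3,4$ are $0,0,2,2,0$. We also have
\[t_\mu(\ze^2,1,1,-\ze^2)=t_\mu(1,1)=0,\]
so $G_\mu(\ze,\ze^{-1})=0$. This forces the multiplicity for $a=5$ to be 2. Thus
\begin{equation}\label{base}
G_{(6,4,2)}(x,y)=2x^2y^2(x^4-y^4)(x^4+x^3y+xy^3+y^4).
\end{equation}

Now let $n$ and $b$ be as in the theorem. Then $n-2b=4d+8$ for some integer $d\geq0$, and
\[\mu=\dbl(n-b,b)=2\rho_4+2(d,d,0,0)+(b/2-1)(1,1,1,1).\]
By (T1) and (T3), with $\kappa=\rho_4$,
\[T(\mu)\cong T(2\rho_4)\otimes T(d,d,0,0)^F\otimes{\det}^{b/2-1}.\]
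At the point $(\ze x,\ze^{-1}x,\ze y,\ze^{-1}y)$ the last factor has character $(xy)^{b-2}$. The middle factor has character
\[t_{(d,d,0,0)}(\ze^2x^2,-\ze^2x^2,\ze^2y^2,-\ze^2y^2)=t_{(d,0)}(x^4,y^4),\]
by Lemma \ref{psi} with $k=0$ and $j=2$. By \cite[Theorem 24.15]{JamesBook},
\[t_{(d,0)}=\sum_{0\leq i\leq d/2}g_{d+1,i}\,s_{(d-i,i)},\]
and $g_{d+1,i}=0$ for $i>d/2$. Combining this with \eqref{base} gives
\begin{align*}
G_\mu(x,y)={}&2(xy)^b(x^4+x^3y+xy^3+y^4)\\
&\cdot\sum_{0\leq i\leq d/2}g_{d+1,i}\big(x^{4(d+1-i)}y^{4i}-x^{4i}y^{4(d+1-i)}\big).
\end{align*}

The terms with a minus sign have degree at least $b+2d+4=n/2$ in $y$. So for $a<n/2$, comparison with \eqref{G} gives
\[[S((n-a,a),\eps):D^\mu]=2\sum_{c\in\{0,1,3,4\}}g_{d+1,(a-b-c)/4}.\]
Finally $n-2b-3=4(d+1)+1$, so that for every integer $r$
\[g_{n-2b-3,r}=g_{d+1,r/4}+g_{d+1,(r-1)/4}.\]
Taking $r=a-b$ and $r=a-b-3$ proves the theorem.

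\end{document}
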